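\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\numberwithin{equation}{section}
\newcommand{\tc}{\theta^{\mathrm{causal}}}
\newcommand{\td}{\theta^{\mathrm{descr}}}
\newcommand{\ehw}{\mathrm{ehw}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{Sampling-based and Design-based Uncertainty\\ with Unknown Spillovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Suppose that the treatment of any unit in a finite population may affect the outcome of any other, through a network that is unknown and possibly complete. How precisely can the average effect of a unit's own treatment be estimated? This article answers the question when each outcome is bounded and monotone in the treatments of the others. No design whose treated share converges to a constant permits estimation at the root-$n$ rate, but drawing the treatment probability at random does. I find the exact asymptotic minimax mean squared error, over all designs and all estimators, at every sampling rate. With outcomes in $[0,1]$ and the whole population observed it is $2.62/n$, against $1/n$ without spillovers, and it is attained by drawing the treatment probability uniformly from $[0.107,0.893]$. The upper bound holds for every $n$ and gives finite-sample confidence intervals of optimal order. For least squares with attributes and general treatments, a common shock to the assignments plays the same role, and it makes conventional robust standard errors correct when the sampling rate is small.
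\end{abstract}

\section{Introduction}

When the data cover all states, or all users of a platform, uncertainty about a causal effect cannot be attributed to sampling. Abadie, Athey, Imbens and Wooldridge (2020), AAIW below, attribute it to the assignment of the treatment. They show that Eicker--Huber--White (EHW) standard errors remain valid from this perspective, and that the variance falls short of the EHW variance by a term proportional to the sampling rate $\rho$. Their analysis takes each outcome to depend only on the unit's own treatment. This is hard to defend in the applications that motivate it, because an entire population usually consists of units that compete, trade and imitate one another.

Results that allow for spillovers restrict their amount or their form. S\"avje, Aronow and Hudgens (2021) leave the network unknown. They obtain consistency if the typical unit shares a source of influence with $o(n)$ others, and the root-$n$ rate if that number is bounded. Their variance estimators require information on the amount of interference. Other work assumes that spillovers decay with distance (Leung, 2022), operate through the treated share of neighbors in a random or convergent graph (Li and Wager, 2022; Park and Wager, 2026), pass through prices (Munro, Kuang and Wager, 2025), or are additive (Lu, Li and Liu, 2024). Economic reasoning seldom delivers such restrictions, but it often delivers a sign. Manski (2013) and Choi (2017) use sign restrictions to obtain bounds.

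The main contribution of this article is to show that a sign restriction is enough for root-$n$ estimation of the average direct effect, and to determine exactly how much precision is lost. Let outcomes lie in $[0,1]$, and let each be either increasing or decreasing in the treatments of the other units. If the treated share has limiting density $\pi$, then the worst-case mean squared error of any estimator, multiplied by the expected sample size, is asymptotically at least
\begin{equation}\label{eq:intro}
\int_0^1\frac{\pi(p)}{4p(1-p)}\,dp\;+\;\rho\,\sup_p\pi(p).
\end{equation}
For unimodal $\pi$, a weighted difference in means meets this bound at every $n$. The first term is the familiar variance of an experiment that treats a share $p$. The second is the cost of spillovers. It depends on the design only through how predictable the treated share is, and it is infinite under complete, stratified and independent randomization with a fixed share. Minimizing \eqref{eq:intro} gives the optimal design. To my knowledge, neither the root-$n$ rate nor the constant was known. Exact minimax results are available without spillovers (Hull, 2026; Sudijono, Dobriban and Tchetgen Tchetgen, 2026), and Kandiros, Harshaw and S\"avje (2026) bound minimax risks for a known network.

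Two ingredients are borrowed. The first is the formula of Margulis (1974) and Russo (1981), which equates the total sensitivity of a monotone function to the derivative of its mean in $p$. Its consequence that the sensitivity is bounded on average over $p$ is familiar from the study of sharp thresholds, and Hu, Li and Wager (2022) use the same derivative to interpret indirect effects. The second is a variance identity for functions of independent variables (see Decreusefond and Halconruy, 2019), with binary counterparts in S\"avje et al.\ (2021) and Lu et al.\ (2024). Random treatment probabilities also appear in Hudgens and Halloran (2008) and Baird et al.\ (2018), where they vary across many isolated groups so that spillovers can be measured. Here one probability is drawn for one population, in order to protect against spillovers that are never measured.

The results bear on experiments in markets and networks, where the researcher can choose $\pi$. They also bear on regressions in which an aggregate shock moves the treatments of all units. Throughout, the estimand is the effect of a unit's own treatment with the other treatments held at their realized values. I make no claim about the effect of treating everyone, for which see Basse and Airoldi (2018).

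\section{A Simple Example}\label{sec:example}

There are $n$ units with treatments $U_i\in\{0,1\}$, of which $n_1=\sum_iU_i$ are treated. Unit $i$ has a fixed potential outcome $Y_i^*(u)$ for each $u\in\{0,1\}^n$, and its realized outcome is $Y_i=Y_i^*(U)$. Write $Y_i^*(x,u_{-i})$ to separate the own treatment from the rest. The estimand is
\begin{equation}\label{eq:estimand}
\tc=\frac1n\sum_{i=1}^n\Bigl(Y_i^*(1,U_{-i})-Y_i^*(0,U_{-i})\Bigr),
\end{equation}
the assignment-conditional average effect of S\"avje et al.\ (2021). Without spillovers it is the causal estimand of AAIW.

Fix $k$ and compare two populations:
\[
\text{(a)}\quad Y_i^*(u)=1-u_i,\qquad\qquad
\text{(b)}\quad Y_i^*(u)=\one\Bigl\{\sum_{j\ne i}u_j\ge k\Bigr\}.
\]
In (a) there are no spillovers and $\tc=-1$. In (b) a unit succeeds once $k$ others are treated, and $\tc=0$. If exactly $k$ units are treated, a treated unit sees $k-1$ treated others and an untreated unit sees $k$. Both populations then produce $Y_i=1-U_i$. Since $(d+1)^2+d^2\ge1/2$ for all $d$, every estimator has mean squared error at least $\Pr(n_1=k)/4$ in one of the two.

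\begin{remark}\textsc{Conventional Designs}\newline
Under complete randomization with $n_1=k$ the bound is $1/4$. In population (b), least squares returns $-1$ with a robust standard error of zero. With independent fair coins the bound is of order $n^{-1/2}$ for $k$ near $n/2$, which is still far above $1/n$.\hfill$\square$
\end{remark}

\begin{remark}\textsc{Why a Random Share Helps}\newline
Population (b) is misleading only at its tipping point, and a bounded monotone outcome cannot tip many times. If $n_1$ is spread over a range of order $n$, the tipping point is hit with probability of order $1/n$. The next section shows that this reasoning extends to every monotone population.\hfill$\square$
\end{remark}

\begin{remark}\textsc{The Choice of Estimand}\newline
One might prefer to average \eqref{eq:estimand} over assignments. Monotonicity does not make that average estimable. The populations $Y_i^*(u)=u_i$ and $Y_i^*(u)=u_1u_i$ produce the same data whenever $U_1=1$, but their averaged effects differ by $\Pr(U_1=0)(n-1)/n$.\hfill$\square$
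\end{remark}

\section{The Case of a Binary Treatment}\label{sec:binary}

\subsection{Set Up}

\begin{assumption}\label{a:mono}\textsc{(Monotone Spillovers)}
Each $Y_i^*$ takes values in $[0,1]$. For each $i$, either $Y_i^*(u)$ is nondecreasing in $u_j$ for all $j\ne i$, or it is nonincreasing in $u_j$ for all $j\ne i$.
\end{assumption}

Let $\mathcal Y_n$ be the set of populations that satisfy Assumption \ref{a:mono}. The direction of the spillovers may differ across $i$ and need not be known. Nothing is assumed about the own effect, about who affects whom, or about smoothness, and a single treatment may move every outcome from zero to one. Threshold contagion (Granovetter, 1978) is covered. So are the extremal equilibria of supermodular games in which treatment raises the return to acting (Milgrom and Roberts, 1990).

\begin{assumption}\label{a:samp}\textsc{(Random Sampling)}
The sampling indicators $R_1,\dots,R_n$ are independent Bernoulli variables with mean $\rho\in(0,1]$, independent of the assignment.
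\end{assumption}

A \emph{design} is any distribution for $U$. An \emph{estimator} is any function of $U$, $R$, the sampled outcomes $R_iY_i$, and auxiliary random numbers, including those used to draw $U$. In this section $\rho$ is fixed. For a distribution $\Pi$ on $[0,1]$ define
\[
V_\rho(\Pi)=\int\frac{d\Pi(p)}{4p(1-p)}+\rho\,\|\Pi\|_\infty ,
\]
where $\|\Pi\|_\infty$ is the essential supremum of the density of $\Pi$, or $\infty$ if there is no density.

\subsection{The Variance with a Random Treatment Probability}

The \emph{random-share design} draws $p$ from $\Pi$ and then treats the units independently with probability $p$. Consider the estimator
\[
\widetilde\theta=\frac1{\rho n}\sum_{i=1}^nR_i\,\frac{(U_i-p)(Y_i-1/2)}{p(1-p)} .
\]
Call $\Pi$ unimodal if it has a density $\pi$ for which every set $\{\pi>t\}$ is an interval.

\begin{theorem}\label{t:upper}
Suppose Assumptions \ref{a:mono} and \ref{a:samp} hold and $\Pi$ is unimodal. Under the random-share design, for every $n$,
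\[
\rho n\,E\bigl[(\widetilde\theta-\tc)^2\bigr]\le V_\rho(\Pi).
\]
\end{theorem}

\noindent All proofs are in the appendix.

\begin{remark}\textsc{The Source of the Bound}\newline
Given $p$, spillovers add to the variance through pairs of units that are each pivotal for the other's outcome. At a particular $p$ this contribution can be very large. The proof bounds each unit's share of it by the derivative of a function of $p$ with values in $[0,1]$, so it is small on average. The guarantee is therefore an average over the draw of $p$, just as it is an average over the draw of $U$. It does not hold conditionally on $p$.\hfill$\square$
\end{remark}

\subsection{The Optimal Design and Estimator}

The next theorem shows that no other design or estimator does better.

\begin{theorem}\label{t:lower}
Suppose Assumption \ref{a:samp} holds. For any sequence of designs under which $n_1/n$ converges in distribution to $\Pi$, and any estimators $\widehat\theta_n$,
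\[
\liminf_{n\to\infty}\ \rho n\sup_{\mathcal Y_n}E\bigl[(\widehat\theta_n-\tc)^2\bigr]\ge V_\rho(\Pi).
\]
\end{theorem}

\begin{corollary}\label{c:minimax}
Let $w_\rho\in(0,1)$ be the unique solution of $w/(1-w^2)-\artanh w=\rho$. Then
\[
\lim_{n\to\infty}\ \rho n\inf_{\mathrm{designs}}\ \inf_{\widehat\theta_n}\ \sup_{\mathcal Y_n}E\bigl[(\widehat\theta_n-\tc)^2\bigr]=C_\rho=\frac1{1-w_\rho^2}.
\]
The limit is attained by $\widetilde\theta$ under the random-share design with $p$ uniform on $[(1-w_\rho)/2,\,(1+w_\rho)/2]$. Under every sequence of designs that attains it, $n_1/n$ converges in distribution to this uniform law.
\end{corollary}

\begin{table}[ht]
\caption{\textsc{The Optimal Design and the Minimax Constant}}
\begin{center}
\begin{tabular}{l|cccc}
Sampling rate $\rho$ & 0.01 & 0.1 & 0.5 & 1\\ \hline
Range of $p$ & $[0.380,0.620]$ & $[0.260,0.740]$ & $[0.151,0.849]$ & $[0.107,0.893]$\\
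$C_\rho$ & 1.06 & 1.30 & 1.95 & 2.62
\end{tabular}
\end{center}
\end{table}

\begin{remark}\textsc{The Cost of Spillovers}\newline
Without spillovers the minimax constant for $\rho=1$ is one (Hull, 2026; Sudijono et al., 2026). Allowing for all monotone spillovers thus costs a factor of 2.62 in sample size, or 1.62 in root mean squared error. A narrower range for $p$ preserves the rate. Drawing $p$ uniformly from $[0.4,0.6]$, for example, gives $V_1=6.01$.\hfill$\square$
\end{remark}

\begin{remark}\textsc{The Least Favorable Populations}\newline
The proof of Theorem \ref{t:lower} uses hidden disjoint groups of a fixed size, which is sent to infinity after $n$. Knowing that each unit interacts with at most $d_n$ others would therefore not lower the constant, however slowly $d_n$ grows.\hfill$\square$
\end{remark}

\subsection{Confidence Intervals}

By Theorem \ref{t:upper} and Chebyshev's inequality, the interval
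\begin{equation}\label{eq:ci}
\widetilde\theta\pm\sqrt{V_\rho(\Pi)/(\alpha\rho n)}
\end{equation}
covers $\tc$ with probability at least $1-\alpha$, for every $n$ and every population in $\mathcal Y_n$. One might hope to replace $\alpha^{-1/2}$ by a normal quantile. This cannot be done. For independent Poisson variables $B$ and $B'$ with mean $\lambda/2$, let
\[
\beta(\lambda)=1-\max_j\Pr\bigl(B-B'\in\{j,j+1\}\bigr).
\]
Any two integers omit one of $-1,0,1$, so $\beta(\lambda)\ge(\lambda/2)e^{-\lambda}$ for $\lambda\le2$. Also $\beta(\lambda)\to1$ as $\lambda\to\infty$.

\begin{theorem}\label{t:ci}
Suppose Assumption \ref{a:samp} holds and $n_1/n$ converges in distribution to $\Pi$. Let $I_n$ be any interval estimator of length at most $2t/\sqrt n$. For every interval $J$ of length $w>0$ that is open relative to $[0,1]$, and every $\tau>t$,
\[
\liminf_{n\to\infty}\ \sup_{\mathcal Y_n}\Pr\bigl(\tc\notin I_n\bigr)\ge\Pi(J)\,\beta\bigl(1/(w\tau^2)\bigr).
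\]
\end{theorem}

\begin{remark}\textsc{Two Consequences}\newline
If the treated share converges to a constant, letting $w\to0$ shows that the worst-case coverage of every interval of length $O(n^{-1/2})$ tends to zero. For an arbitrary design, taking $J=[0,1]$ shows that coverage $1-\alpha$ requires $t\ge(1-o(1))(2\alpha)^{-1/2}$ as $\alpha\to0$. With $\rho=1$ and the optimal design, \eqref{eq:ci} is then within a factor $(2C_1)^{1/2}+o(1)\approx2.3$ of the shortest possible length. At the 95 percent level the lower bound is $t\ge2.98$, while \eqref{eq:ci} has $t=7.24$. I have not determined the exact constant for intervals.\hfill$\square$
\end{remark}

\section{The General Case}\label{sec:general}

This section returns to the regression setting of AAIW, with attributes and a cause that may be discrete or continuous. The results here are upper bounds, and their constants are not claimed to be sharp.

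\subsection{Set Up}

Unit $i$ has fixed attributes $Z_i$, which include an intercept, a cause $U_i\in[0,1]$, and a measurable potential outcome function $Y_i^*:[0,1]^n\to[0,1]$. All objects, including $\rho$, may depend on $n$.

\begin{assumption}\label{a:mono2}\textsc{(Spillovers of Size $b$)}
For each $i$ and $x$, the function $Y_i^*(x,\cdot)$ is nondecreasing or nonincreasing, and its values lie in an interval of length $b\le1$.
\end{assumption}

\begin{assumption}\label{a:shock}\textsc{(Common Shock)}
There is a random variable $S$ with density $\psi$ on an open interval such that, given $S=s$, the $U_i$ are independent with densities $p_i(\cdot,s)$ relative to a $\sigma$-finite measure $\nu$. The maps $s\mapsto p_i(\cdot,s)$ are continuously differentiable in $L^1(\nu)$. For every upper half-line $L$, the probability $q(s)=\Pr(U_i\in L\mid S=s)$ satisfies $q'\ge q(1-q)$.
\end{assumption}

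The last condition says that the shock raises the log odds of a high treatment at a rate of at least one. It holds for a logit or linear probability model in which $S$ shifts the intercept, and for a proportional-odds shift of any baseline distribution. The pair $(S,U)$ is independent of $R$.

Let $\mu_i(s)=E[U_i\mid S=s]$ and $X_i=U_i-\mu_i(S)$. Let $\Gamma(s)=n^{-1}\sum_i\var(U_i\mid S=s)$, assumed positive. The design enters the results through the constant $\kappa=n^{-1}\sum_i\int\kappa_i\,d\nu$, where the $\kappa_i$ are any measurable functions with
\[
\kappa_i(x)\ge\psi(s)\,(x-\mu_i(s))^2\,p_i(x,s)/\Gamma(s)^2\qquad\text{for all }x,s.
\]
For a binary cause, $\kappa$ can be taken to be bounded whenever $\psi$ and $1/\Gamma$ are.

\subsection{Descriptive and Causal Estimands}

The descriptive estimand $\td$ is the coefficient on $U_i$ in the population regression of $Y_i$ on $U_i$ and $Z_i$. Let $E_i$ denote expectation over $U_i$ alone, given $S$ and $U_{-i}$. The causal estimand is
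\[
\tc=\frac1{n\Gamma(S)}\sum_{i=1}^nE_i[X_iY_i].
\]
If $x$ and $x'$ are independent draws from the conditional law of $U_i$, then $E_i[X_iY_i]$ is one half of the expectation of $(x-x')\bigl(Y_i^*(x,U_{-i})-Y_i^*(x',U_{-i})\bigr)$. Hence $\tc$ is an average of own-treatment difference quotients with nonnegative weights. It reduces to \eqref{eq:estimand} under the random-share design.

\subsection{The Variance}

Let $P_i=I-E_i$ and $F_i=X_i(Y_i-1/2)$, and define
\begin{gather*}
\Delta^{\ehw}=\frac1n\sum_iE[F_i^2\mid S],\qquad
\Delta^{\mu}=\frac1n\sum_iE[(E_iF_i)^2\mid S],\\
\Delta^{\mathrm{spill}}=\frac1n\sum_{i\ne j}E[(P_iP_jF_i)(P_iP_jF_j)\mid S].
\end{gather*}
When the design is known, the estimator of Section \ref{sec:binary} generalizes to $\widetilde\theta=\sum_iR_iF_i/(\rho n\Gamma(S))$.

\begin{theorem}\label{t:general}
Suppose Assumptions \ref{a:samp}--\ref{a:shock} hold. Then, for every $n$,
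\begin{equation}\label{eq:three}
\rho n\,E\bigl[(\widetilde\theta-\tc)^2\mid S\bigr]=\frac{\Delta^{\ehw}-\rho\Delta^\mu+\rho\Delta^{\mathrm{spill}}}{\Gamma(S)^2},
\end{equation}
and $E\bigl[|\Delta^{\mathrm{spill}}|/\Gamma(S)^2\bigr]\le b^2\kappa$. In particular,
\[
\rho n\,E\bigl[(\widetilde\theta-\tc)^2\bigr]\le E\Bigl[\frac1{4\Gamma(S)}\Bigr]+\rho\, b^2\kappa .
\]
\end{theorem}

\begin{remark}\textsc{The Finite Population Correction}\newline
The first two terms in \eqref{eq:three} have the form found by AAIW. The third is also proportional to $\rho$, and it can reverse the sign of their correction. Its average is bounded by a constant that does not involve the network.\hfill$\square$
\end{remark}

\subsection{The Asymptotic Distribution of the Least Squares Estimator}

Let $\widehat\theta$ be the coefficient on $U_i$ in the sample regression of $Y_i$ on $U_i$ and $Z_i$. Let $N=\sum_iR_i$, and let $\widehat V^{\ehw}/N$ be the EHW variance estimator. These can be computed without knowing the design or the shock. Let $\dot X_i$ be the residual from the population regression of $U_i$ on $Z_i$, let $e_i$ be the residual from that of $Y_i$ on $(U_i,Z_i)$, and put
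\[
V^{\ehw}=\Bigl(\frac1n\sum_i\dot X_i^2\Bigr)^{-2}\frac1n\sum_i\dot X_i^2e_i^2 .
\]

\begin{assumption}\label{a:reg}\textsc{(Expected Assignment and Regularity)}
$(i)$ $\mu_i(s)=Z_i'B(s)$ for some function $B$. $(ii)$ $\rho n\to\infty$, and $\|Z_i\|$, $\|(n^{-1}\sum_iZ_iZ_i')^{-1}\|$, $1/\Gamma(s)$ and $\kappa$ are uniformly bounded.
\end{assumption}

Part $(i)$ is the linearity condition of AAIW, imposed given the shock.

\begin{theorem}\label{t:ols}
Suppose Assumptions \ref{a:samp}--\ref{a:reg} hold. Then
\begin{itemize}
\item[(i)] $\td-\tc=O_p(n^{-1/2})$ and $\widehat\theta-\tc=O_p(N^{-1/2})$;
\item[(ii)] if also $\rho\to0$ and $\Pr(V^{\ehw}\ge c)\to1$ for some $c>0$, then
\[
\frac{\widehat\theta-\tc}{(\widehat V^{\ehw}/N)^{1/2}}\overset{d}{\longrightarrow}\mathcal N(0,1).
\]
\end{itemize}
\end{theorem}

\begin{remark}\textsc{Small Sampling Rates}\newline
AAIW show that conventional inference serves for both estimands when $\rho\to0$. Section \ref{sec:example} shows that this fails under monotone spillovers with a fixed treated share, where the two estimands can differ by one. With a common shock it holds again, however slowly $\rho$ tends to zero.\hfill$\square$
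\end{remark}

\section{Conclusion}

Under monotone spillovers, the precision available for the average direct effect is governed by the distribution of the treated share. Holding the share fixed is harmless without spillovers, but with them it rules out root-$n$ inference. Randomizing it gives root-$n$ inference with no knowledge of the network, at a cost that is known exactly for a binary treatment. The exact constants for confidence intervals and for general treatments remain open.

\bigskip
\centerline{\sc Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\medskip

\begin{lemma}\label{l:identity}
Let $U_1,\dots,U_n$ be independent, let $F_1,\dots,F_n$ be bounded functions of $U$, and let $R$ satisfy Assumption \ref{a:samp}. Put $\delta=\sum_iP_iF_i$. Then
\begin{align}
&E\Bigl(\sum_i\frac{R_iF_i}\rho-\sum_iE_iF_i\Bigr)^2=\frac{1-\rho}\rho\sum_iEF_i^2+E\delta^2,\label{eq:A1}\\
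&E\delta^2=\sum_iE(P_iF_i)^2+\sum_{i\ne j}E[(P_iP_jF_i)(P_iP_jF_j)].\label{eq:A2}
\end{align}
The last sum is at most $\sum_{i\ne j}E(P_iP_jF_i)^2$ in absolute value.
\end{lemma}

\noindent\textbf{Proof:} The variable in \eqref{eq:A1} equals $\sum_i(R_i/\rho-1)F_i+\delta$. Given $U$, the terms of the first sum are independent with mean zero, which gives \eqref{eq:A1}. The $P_i$ are commuting orthogonal projections, so
\[
\langle P_iF_i,P_jF_j\rangle=\langle P_iP_jF_i,F_j\rangle=\langle P_iP_jF_i,P_iP_jF_j\rangle .
\]
This gives \eqref{eq:A2}. The bound follows from $2|xy|\le x^2+y^2$.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{t:upper}:} Condition on $p$, and write $\sigma^2=p(1-p)$, $X_i=U_i-p$ and $F_i=X_i(Y_i-1/2)$. Let
\[
A_i=(1-p)\,Y_i^*(1,U_{-i})+p\,Y_i^*(0,U_{-i}),
\]
and let $\nabla_j$ denote the change in a function when $u_j$ goes from 0 to 1. Checking the two values of $U_i$ gives, for $j\ne i$,
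\[
E_iF_i=\sigma^2\nabla_iY_i^*,\qquad P_iF_i=X_i(A_i-\tfrac12),\qquad P_jP_iF_i=X_iX_j\nabla_jA_i .
\]
Since $EF_i^2\le\sigma^2/4$, Lemma \ref{l:identity} yields
\begin{equation}\label{eq:Q}
\rho n\,E[(\widetilde\theta-\tc)^2\mid p]\le\frac{1-\rho}{4\sigma^2}+\frac\rho n\sum_iQ_i(p),
\end{equation}
where
\[
Q_i(p)=\frac{E(A_i-\frac12)^2}{\sigma^2}+\sum_{j\ne i}E(\nabla_jA_i)^2 .
\]

Fix $i$ and put $f_x=Y_i^*(x,\cdot)$. Replacing $Y_i^*$ by $1-Y_i^*$ leaves $Q_i$ unchanged, so we may take $f_0$ and $f_1$ to be nondecreasing. Let $\bar f_x(p)=Ef_x$ and $M(p)=(1-p)\bar f_1(p)+p\bar f_0(p)$. This is a polynomial with values in $[0,1]$. We claim that
\begin{equation}\label{eq:key}
Q_i(p)\le\frac1{4\sigma^2}+M'(p).
\end{equation}
The left side is convex in $(f_0,f_1)$, the right side is affine, and $f_x=\int_0^1\one\{f_x>t\}\,dt$. By Jensen's inequality it suffices to prove \eqref{eq:key} for binary $f_0$ and $f_1$. In that case
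\[
(A_i-\tfrac12)^2=\tfrac14-\sigma^2\one\{f_1\ne f_0\}.
\]
Differentiating the polynomial $\bar f_x$ gives the Margulis--Russo formula $\bar f_x'=\sum_{j\ne i}E\nabla_jf_x$. Because $0\le\nabla_jA_i\le1$,
\[
\sum_{j\ne i}E(\nabla_jA_i)^2\le(1-p)\bar f_1'+p\bar f_0'=M'+\bar f_1-\bar f_0\le M'+\Pr(f_1\ne f_0).
\]
The terms in $\Pr(f_1\ne f_0)$ cancel, and \eqref{eq:key} follows.

Each set $\{\pi>t\}$ is an interval, over which $M'$ integrates to at most one. Hence
\[
\int\pi M'\,dp=\int_0^{\|\Pi\|_\infty}\int_{\{\pi>t\}}M'\,dp\,dt\le\|\Pi\|_\infty .
\]
Integrating \eqref{eq:Q} against $\pi$ completes the proof.\hfill$\square$

\bigskip
\noindent The lower bounds use the following fact. In a group $G$ of $g$ units with $T$ treated members, consider the \emph{threshold type}
\begin{equation}\label{eq:thr}
Y_i^*(u)=\one\Bigl\{\sum_{j\in G\setminus\{i\}}u_j\ge K\Bigr\},\qquad i\in G,\quad K\in\{0,\dots,g\}.
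\end{equation}
Its direct effects are zero. All realized outcomes are one if $T>K$, and all are zero if $T<K$. If $T=K$ then $Y_i=1-U_i$ throughout $G$, and this pattern occurs for no other value of $K$.

\bigskip
\noindent\textbf{Proof of Theorem \ref{t:lower}:} The supremum of $\int h\,d\Pi$ over continuous probability densities $h$ on $[0,1]$ is $\|\Pi\|_\infty$. It is therefore enough to fix such an $h$ and prove the bound $\int\bigl(1/(4p(1-p))+\rho h(p)\bigr)\,d\Pi(p)$.

\smallskip
\emph{Step 1: A prior on $\mathcal Y_n$.} Fix a large integer $g>16$ and put $\eta=g^{-1/2}$. We may assume that $n=mg$. Otherwise, give fewer than $g$ units the outcome zero and no influence on others, which does not affect any limit below. Partition the units uniformly at random into $m$ groups of size $g$, and give the groups independent types.
\begin{itemize}
\item With probability $\eta$ each, all members have $Y_i^*(u)$ equal to $u_i$, to $1-u_i$, to $0$, or to $1$.
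\item With probability $(1-4\eta)/2$ each, the members have the outcomes \eqref{eq:thr} or one minus those outcomes. The threshold has law $h_g(k)=h(k/g)/\sum_{l=0}^gh(l/g)$.
\end{itemize}
All these populations lie in $\mathcal Y_n$. The prior is invariant under permutations of the units and under $Y^*\mapsto1-Y^*$. If $D\in\{-1,0,1\}$ is the direct effect in a group, then $\tc$ is the average of $D$ over groups.

Let $r_n(p)$ be the expected posterior variance of $\tc$ given an assignment with treated share $p$. By permutation invariance it does not otherwise depend on the assignment. The worst-case risk of any estimator is at least $E\,r_n(n_1/n)$.

\smallskip
\emph{Step 2: Reduction to linear prediction in one group.} For a group, let $T$ be the number treated, $N_x$ the number of sampled members with $U_i=x$, and $O_x$ the number of these with $Y_i=1$. Put $\xi=(T,N_1,N_0,O_1,O_0,D)$, omitting $N_1$ and $N_0$ if $\rho=1$, and let $d_0$ be its dimension. For one group with independent Bernoulli($p$) treatments, let $g\,v_g(p)$ be the residual variance from the linear regression of $gD$ on a constant and the other coordinates of $\xi$. We show that
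\begin{equation}\label{eq:slice}
p_n\to p\in(0,1)\quad\text{implies}\quad\liminf_n n\,r_n(p_n)\ge v_g(p).
\end{equation}

Fix an assignment with share $p_n$. The joint law of $\tc$ and the data is invariant under permutations that preserve the assignment. The posterior of $\tc$ therefore depends on the data only through the first $d_0-1$ coordinates of $\Xi=\sum_{\mathrm{groups}}\xi$. Because the partition is uniform, $\Xi$ is distributed as a sum of $m$ independent copies of $\xi$ with Bernoulli($p_n$) treatments, conditioned on its first coordinate being equal to its mean $np_n$.

The support of $\xi$ is a finite set that does not depend on $p_n$, and its differences generate $\mathbb Z^{d_0}$. To see this, change the treatment or sampling status of one unit. Under the type $0$ this generates the coordinate vectors of $T$, $N_1$ and $N_0$. Under the types $u_i$ and $1-u_i$ it then generates those of $O_1$ and $O_0$. Comparing the types $u_i$ and $0$ gives that of $D$.

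It follows that $|Ee^{\mathrm i\omega'\xi}|\le e^{-c\|\omega\|^2}$ on $[-\pi,\pi]^{d_0}$, for some $c>0$ and all large $n$. Fourier inversion and dominated convergence give the local limit theorem for the unconditioned sum:
\[
\sup_{x\in\mathbb Z^{d_0}}\Bigl|m^{d_0/2}\Pr(\Xi=x)-\phi\bigl((x-E\Xi)/\sqrt m\bigr)\Bigr|\to0 .
\]
Here $\phi$ is the centered normal density whose covariance is that of $\xi$ at $p$, which is nonsingular. The same theorem holds for the first coordinate alone.

Now condition on the first coordinate. Add independent uniform noise on $(-1/2,1/2)$ to each remaining coordinate, center, and divide by $\sqrt m$. The noise leaves the information in the data unchanged and moves $\sqrt n\,\tc$ by $O(m^{-1/2})$. The resulting density converges pointwise to the conditional density under $\phi$, and so in total variation by Scheff\'e's lemma. In the limit, the centered and scaled estimand is normal given the other coordinates, with variance $v_g(p)$. For the bounded loss $\min\{(\cdot)^2,c'\}$, the Bayes risks therefore converge to $E\min\{v_g(p)\zeta^2,c'\}$, with $\zeta$ standard normal. Letting $c'\to\infty$ proves \eqref{eq:slice}.

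\smallskip
\emph{Step 3: Shares near zero or one.} Let $p_n\to0$. Reveal the partition, all outcomes, and the type of every group with a treated member. This can only lower the Bayes risk. There remain $m(1-o(1))$ groups with no treated member. In each of them all outcomes share one value, which is $0$ or $1$ with equal probability. Given that value, $D$ or $-D$ is Bernoulli($2\eta$), independently across groups. Hence $\liminf_n n\,r_n(p_n)\ge2g\eta(1-2\eta)$. The case $p_n\to1$ is the same. Define $v_g(0)=v_g(1)=2g\eta(1-2\eta)$, which tends to infinity with $g$.

\smallskip
\emph{Step 4: The linear prediction problem.} Fix $p\in(0,1)$ and let $\sigma^2=p(1-p)$. Every linear predictor is the sum of a linear function of $(1,T,N_1,N_0)$ and
\[
L=\sum_{i\in G}\frac{R_i}\rho\,a_i\,(Y_i-\tfrac12),\qquad a_i=c+d\,(U_i-p),
\]
for some constants $c$ and $d$. By the symmetry $Y^*\mapsto1-Y^*$, the variable $gD-L$ has mean zero given $(U,R)$. Hence $g\,v_g(p)=\min_{c,d}E(gD-L)^2$. Averaging over $R$, and using $(Y_i-\frac12)^2=\frac14$,
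\[
E(gD-L)^2=E\Bigl(gD-\sum_ia_i(Y_i-\tfrac12)\Bigr)^2+\frac{1-\rho}\rho\cdot\frac{g\,(c^2+d^2\sigma^2)}4 .
\]
Let $W=g^{-1}\sum_ia_i(U_i-\frac12)$, which has mean $c(p-\frac12)+d\sigma^2$. Up to sign, the variable inside the square on the right equals
\begin{itemize}
\item $g(1-W)$ for the types $u_i$ and $1-u_i$;
\item $\frac12\sum_ia_i$ for a threshold type with $K\ne T$;
\item $gW$ for a threshold type with $K=T$.
\end{itemize}
Therefore, at the minimizing $(c,d)$,
\begin{align*}
v_g(p)\ge{}&2\eta g\,\bigl(1-c(p-\tfrac12)-d\sigma^2\bigr)^2+(1-4\eta)\bigl(1-\max_kh_g(k)\bigr)\frac{gc^2+d^2\sigma^2}4\\
&+(1-4\eta)\,E\bigl[g\,h_g(T)\,W^2\bigr]+\frac{1-\rho}\rho\cdot\frac{d^2\sigma^2}4 .
\end{align*}
Let $g\to\infty$ along a sequence on which $v_g(p)$ is bounded. The second term forces $c\to0$. Since $\eta g\to\infty$, the first then forces $d\sigma^2\to1$. Consequently $W\to1$ and $g\,h_g(T)\to h(p)$ in probability. By Fatou's lemma,
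\begin{equation}\label{eq:vg}
\liminf_{g\to\infty}v_g(p)\ge\frac1{4\sigma^2}+h(p)+\frac{1-\rho}{4\rho\sigma^2}=\frac1{4\rho\,p(1-p)}+h(p).
\end{equation}
By Step 3 this also holds at $p=0$ and $p=1$, where the right side is infinite.

\smallskip
\emph{Step 5: Averaging over the design.} By Skorokhod's representation we may take $n_1/n$ to converge almost surely. Steps 2 and 3 and Fatou's lemma give $\liminf_n n\,E\,r_n(n_1/n)\ge\int v_g\,d\Pi$ for each $g$. Let $g\to\infty$, apply Fatou's lemma with \eqref{eq:vg}, and multiply by $\rho$.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{c:minimax}:} The function $1/(4p(1-p))$ is strictly increasing in $|p-1/2|$. Among distributions with $\|\Pi\|_\infty=1/w$, its integral is therefore uniquely minimized by the uniform law on the centered interval of length $w$. For that law $V_\rho=(\artanh w+\rho)/w$.

The derivative of this expression has the sign of $w/(1-w^2)-\artanh w-\rho$, which increases strictly from $-\rho$ to $\infty$ on $(0,1)$. So $V_\rho$ has a unique minimizer, with $w=w_\rho$ and value $1/(1-w_\rho^2)$. Theorem \ref{t:upper} gives the upper bound. For any sequence of designs, every subsequence has a further subsequence along which $n_1/n$ converges in distribution. The proof of Theorem \ref{t:lower} applies along it, and gives both the lower bound and the last claim.\hfill$\square$

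\bigskip
\noindent\textbf{Proof of Theorem \ref{t:ci}:} We may give the researcher all outcomes. Let $g=\lceil\tau\sqrt n\rceil$, $m=\lfloor n/g\rfloor$, $\eta=g^{-1/2}$ and $\mathcal K=\{k\in\{0,\dots,g\}:k/g\in J\}$. Form $m$ groups of size $g$ uniformly at random, and give the remaining units the outcome zero. Put $\lfloor m/2\rfloor$ groups in a first class and the rest in a second. Reveal the groups and their classes.

Types are independent across groups. A group in the first class has $Y_i^*(u)=1-u_i$ with probability $\eta$. Otherwise it has the threshold type \eqref{eq:thr}, with $K$ uniform on $\mathcal K$. Groups in the second class have one minus such outcomes.

Fix an assignment whose share lies in a compact subset $J_0$ of $J$. By Hoeffding's (1963) inequality for sampling without replacement and a union bound, all groups have $T\in\mathcal K$ with probability tending to one, uniformly over such assignments. Condition on a partition with this property.

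Say that a group \emph{responds} if its outcomes are $1-U_i$ in the first class, or $U_i$ in the second. A group that does not respond has a threshold type, and hence no direct effect. Each group responds with probability $\eta+(1-\eta)/|\mathcal K|$. Given that it responds, it has a threshold type with probability
\[
r=\frac{1-\eta}{\eta|\mathcal K|+1-\eta}.
\]
Given the data, $\tc$ is thus a known number plus $(g/n)(B_1-B_2)$. Here $B_1$ and $B_2$ are independent binomial variables with parameters $(m_1,r)$ and $(m_2,r)$, and $m_1$ and $m_2$ count the responding groups in the two classes.

Since $m\eta\to\infty$, $\eta|\mathcal K|\to\infty$ and $m/|\mathcal K|\to\lambda=1/(w\tau^2)$, we have $r\to0$ and $m_1r,\,m_2r\to\lambda/2$ in probability. The posterior law of $B_1-B_2$ therefore approaches that of $B-B'$ in total variation, in probability. The interval $I_n$ is shorter than $2g/n$, so it contains at most two consecutive values of $B_1-B_2$. Its prior probability of missing $\tc$ is thus at least $\Pr(n_1/n\in J_0)\,\beta(\lambda)-o(1)$. Apply the portmanteau theorem and let $J_0$ increase to $J$.\hfill$\square$

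\begin{lemma}\label{l:russo}
Suppose Assumption \ref{a:shock} holds. Let $f$ be a measurable monotone function of some of the $U_j$, with values in an interval of length $b$. Then
\[
\int\sum_jE[(P_jf)^2\mid S=s]\,ds\le b^2 .
\]
\end{lemma}

\noindent\textbf{Proof:} We may take $f$ to be nondecreasing with values in $[0,b]$. By the product rule in $L^1$, the function $\bar f(s)=E[f\mid S=s]$ is continuously differentiable. Its derivative is the sum over $j$ of the derivatives obtained by varying only the law of $U_j$.

Fix the other coordinates and regard $f$ as a function of $U_j$. Each set $\{f>t\}$ is an upper half-line. Call its probability $q_t(s)$, and let $U_j'$ be an independent copy of $U_j$ given $S=s$. Then
\[
\partial_s\int_0^bq_t\,dt\ge\int_0^bq_t(1-q_t)\,dt=\tfrac12E|f(U_j)-f(U_j')|\ge\frac{\var f(U_j)}{b}.
\]
Averaging over the other coordinates and summing over $j$ gives $\sum_jE[(P_jf)^2\mid S=s]\le b\,\bar f'(s)$. Finally, $\int\bar f'\,ds\le b$.\hfill$\square$

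\bigskip
\noindent\textbf{Proof of Theorem \ref{t:general}:} Because $E_iX_i=0$, we have $\tc=\sum_iE_iF_i/(n\Gamma(S))$. Given $S$, also $E(P_iF_i)^2=EF_i^2-E(E_iF_i)^2$. Lemma \ref{l:identity}, applied given $S$, then yields \eqref{eq:three}.

For $j\ne i$ we have $P_jF_i=X_iP_jY_i$, and $P_i$ is a contraction. With $f_{i,x}=Y_i^*(x,\cdot)$, the last part of Lemma \ref{l:identity} gives, at $S=s$,
\[
|\Delta^{\mathrm{spill}}|\le\frac1n\sum_i\int(x-\mu_i(s))^2\,p_i(x,s)\sum_{j\ne i}E[(P_jf_{i,x})^2\mid S=s]\,d\nu(x).
\]
Multiply by $\psi(s)/\Gamma(s)^2$, bound the weight by $\kappa_i(x)$, and integrate over $s$ using Lemma \ref{l:russo}. The result is at most $b^2\kappa$. The final claim follows from $\Delta^{\ehw}\le\Gamma(S)/4$ and $\Delta^\mu\ge0$.\hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{t:ols}:} By Assumption \ref{a:reg}$(i)$, $\dot X_i$ is also the residual from regressing $X_i$ on $Z_i$. Given $S$, the $X_i$ are independent and bounded with mean zero, so $n^{-1}\sum_iZ_iX_i=O_p(n^{-1/2})$. Since $Z_i$ includes an intercept,
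\[
\frac1n\sum_i\dot X_iY_i=\frac1n\sum_iF_i+O_p(n^{-1/2}),\qquad\frac1n\sum_i\dot X_i^2=\Gamma(S)+O_p(n^{-1/2}).
\]
Thus $\td=\sum_iF_i/(n\Gamma(S))+O_p(n^{-1/2})$. Theorem \ref{t:general} with $\rho=1$ gives $\td-\tc=O_p(n^{-1/2})$.

Now condition on $(S,U)$, so that only $R$ is random. With probability tending to one, the population second-moment matrix of $W_i=(U_i,Z_i')'$ has a bounded inverse, and $\dot X_i$ and $e_i$ are uniformly bounded. By Chebyshev's inequality, $N/(\rho n)\to1$ in probability, and sample averages of bounded variables differ from population averages by $o_p(1)$. Because $\sum_iW_ie_i=0$, also $(\rho n)^{-1/2}\sum_iR_iW_ie_i=O_p(1)$. The normal equations then give $\widehat V^{\ehw}-V^{\ehw}=o_p(1)$ and
\[
\sqrt N(\widehat\theta-\td)=\Bigl(\frac1n\sum_i\dot X_i^2\Bigr)^{-1}\frac1{\sqrt{\rho n}}\sum_i(R_i-\rho)\dot X_ie_i+o_p(1).
\]
The leading term has conditional mean zero and variance $(1-\rho)V^{\ehw}=O_p(1)$. This completes the proof of $(i)$.

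The summands of the leading term are independent and uniformly $O((\rho n)^{-1/2})$. Under the conditions of $(ii)$, Lindeberg's theorem shows that it converges to $\mathcal N(0,1)$ after division by $(V^{\ehw})^{1/2}$. Finally, $\sqrt N(\td-\tc)=O_p(\sqrt\rho)=o_p(1)$.\hfill$\square$

\section*{References}
{\small\parindent0pt\parskip4pt
Abadie, A., S. Athey, G. W. Imbens, and J. M. Wooldridge (2020). Sampling-based versus design-based uncertainty in regression analysis. \emph{Econometrica} 88, 265--296.

Baird, S., J. A. Bohren, C. McIntosh, and B. \"Ozler (2018). Optimal design of experiments in the presence of interference. \emph{Review of Economics and Statistics} 100, 844--860.

Basse, G. W. and E. M. Airoldi (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociological Methodology} 48, 136--151.

Choi, D. (2017). Estimation of monotone treatment effects in network experiments. \emph{Journal of the American Statistical Association} 112, 1147--1155.

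Decreusefond, L. and H. Halconruy (2019). Malliavin and Dirichlet structures for independent random variables. \emph{Stochastic Processes and their Applications} 129, 2611--2653.

Granovetter, M. (1978). Threshold models of collective behavior. \emph{American Journal of Sociology} 83, 1420--1443.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

Hu, Y., S. Li, and S. Wager (2022). Average direct and indirect causal effects under interference. \emph{Biometrika} 109, 1165--1172.

Hudgens, M. G. and M. E. Halloran (2008). Toward causal inference with interference. \emph{Journal of the American Statistical Association} 103, 832--842.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Kandiros, V., C. Harshaw, and F. S\"avje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

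Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90, 267--293.

Li, S. and S. Wager (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Annals of Statistics} 50, 2334--2358.

Lu, X., H. Li, and H. Liu (2024). Estimation and inference of average treatment effects under heterogeneous additive treatment effect model. arXiv:2408.17205.

Manski, C. F. (2013). Identification of treatment response with social interactions. \emph{Econometrics Journal} 16, S1--S23.

Margulis, G. A. (1974). Probabilistic characteristics of graphs with large connectivity. \emph{Problemy Peredachi Informatsii} 10, 101--108.

Milgrom, P. and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.

Munro, E., X. Kuang, and S. Wager (2025). Treatment effects in market equilibrium. \emph{American Economic Review} 115.

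Park, B. and S. Wager (2026). Treatment effect estimation under convergent network interference. arXiv:2603.25032.

Russo, L. (1981). On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 56, 229--237.

S\"avje, F., P. M. Aronow, and M. G. Hudgens (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics} 49, 673--701.

Sudijono, T., E. Dobriban, and E. Tchetgen Tchetgen (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.
\par}
\end{document}
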